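# Splitting edge-connectivity with sublinear loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every k-edge-connected graph splits into two spanning subgraphs that are both (k/2 − o(k))-edge-connected. This is asymptotically optimal, and the best previous bound was k/3 − o(k). The result holds for arbitrary proportions. It settles the asymptotic form of the splitting hypothesis of Bang-Jensen and Yeo and of DeVos's generalisation of it. We also prove a conjecture of Klein, Olver and Yeoh: in a graph with r edge-disjoint spanning trees, the cuts of size at most (2 − η)r can be partitioned into a bounded number of laminar families.

## 1. Introduction

Graphs are finite loopless multigraphs on a vertex set V with |V| ≥ 2. We identify a spanning subgraph with its edge set. Let f(a,b) be the least k such that every k-edge-connected graph can be partitioned into an a-edge-connected and a b-edge-connected spanning subgraph. Clearly f(a,b) ≥ a + b. Bang-Jensen and Yeo [1] conjectured that f(k,k) ≤ 2k + O(1), which is known as the *splitting hypothesis*. DeVos [2] conjectured that f(a,b) ≤ a + b + 2.

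**Previous results.** The Nash-Williams–Tutte theorem gives f(a,b) ≤ 2(a + b). OpenAI's recent proof of the strong thin tree conjecture [10] gives f(k,1) ≤ k + O(1), and Klein, Olver and Yeoh [6] proved f(k,1) ≤ k + o(k) by elementary means. For two large parts, the best known bound is

f(k,k) ≤ 3k + o(k),

derived in [6, Section 4] from a lemma of [10].

**New results.** Put θ = 220/221. We have not optimised this exponent.

**Theorem 1.** There is an absolute constant C with the following property. If G is k-edge-connected and p₁, p₂ ≥ 0 have sum 1, then G has a partition into spanning subgraphs G₁, G₂ such that Gᵢ has edge-connectivity at least pᵢk − Ck^θ.

**Corollary 2.**

1. f(a,b) = a + b + O((a + b)^θ). In particular, f(k,k) = 2k + o(k).
2. For every m, a k-edge-connected graph can be partitioned into m spanning subgraphs, each of edge-connectivity at least k/m − O((k/m)^θ).
3. There is an absolute constant C′ such that the edges of every k-edge-connected graph have a linear order with the following property. Whenever a + b ≤ k − C′k^((1+θ)/2), some prefix is a spanning a-edge-connected subgraph whose complementary suffix is a spanning b-edge-connected subgraph.

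We do not obtain the additive constant conjectured in [1, 2].

The main new tool is a rounding theorem. Call a nonnegative weight function w on the pairs of V *tree-dominant* if some random spanning tree T on V satisfies Pr(uv ∈ T) ≤ w(uv) for all pairs uv. Write w(S) for the weight of the cut between S and V∖S. Given 0 < η ≤ 1/2, a cut S is *w-light* if w(S) ≤ 2 − η.

**Theorem 3.** Let w₁, w₂ be tree-dominant, with w₁ ≤ Mw₂ and w₂ ≤ Mw₁. Let L be any graph on V, and let x ∈ [0,1]^L. There is y ∈ {0,1}^L such that

|y(δ_L(S)) − x(δ_L(S))| = O(M⁴⁷η⁻⁷⁹)

for every cut S that is w₁-light or w₂-light.

The structure behind Theorem 3 also proves Conjecture 1.2 of [6]. It was previously known under an additional edge-connectivity assumption [6, Lemma 3.8].

**Theorem 4.** For every η > 0 there is N(η) such that, in every graph containing r edge-disjoint spanning trees, the cuts of size at most (2 − η)r can be partitioned into N(η) laminar families. Here a cut is represented by its side avoiding a fixed root.

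**Related work.** A related notion is the *edge-order* of Schlipf and Schmidt [11], in which the connectivity of a graph is shared between each prefix of an ordering and the complementary suffix. They construct such orders for connectivity 2 and 3, with parts that need not be spanning. Corollary 2(3) is a spanning analogue for large connectivity. Our construction differs from theirs and does not use Mader sequences.

Lemma 5 is a two-sided version of the sparsification step in [10]. Lemmas 6 and 7 are close to counting arguments in [6]. Lemma 11 uses iterated rounding in the style of Jain [5], extending the treatment of paths in a tree by Könemann, Parekh and Pritchard [7]. Theorem 1 uses two results from the manuscript [10]. Theorems 3 and 4 do not depend on that manuscript.

## 2. Notation and quoted results

A cut is a bipartition of V into two nonempty sides, and we name it by either side. We write δ_F(S) for the edges of F crossing S, and d_F(S) = |δ_F(S)|. A set S *splits* X if X meets both S and V∖S. Two cuts *cross* if one splits both sides of the other. A graph is *r-packed* if it contains r edge-disjoint spanning trees. For e = uv, let b_e = 1_u − 1_v.

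We use the following results.

**(T1)** (Nash-Williams, Tutte [9].) Every 2r-edge-connected graph is r-packed.

**(T2)** (Gomory–Hu [4].) Every weighted graph has a tree on its vertex set in which the fundamental cut of each tree edge uv is a minimum u–v cut.

**(T3)** (Kyng–Luh–Song [8].) Let ξ_e be independent, finitely supported real random variables, and let v_e be vectors. Some outcome satisfies

‖Σ (ξ_e − Eξ_e) v_e v_eᵀ‖ ≤ 4 ‖Σ Var(ξ_e) (v_e v_eᵀ)²‖^(1/2).

**(T4)** ([10, Section 4, "Shortcut extraction"].) For all sufficiently large r, every r-packed graph G admits a positive definite matrix X such that:

- Σ_{e∈G} b_e b_eᵀ ⪯ X;
- 1_Sᵀ X 1_S ≤ 3d_G(S) for every cut S;
- the edges with b_eᵀX⁻¹b_e ≤ 4r^(−1/2) contain ⌊(1 − r^(−1/16))r⌋ edge-disjoint spanning trees.

**(T5)** ([10, Section 5].) Let H be the union of q edge-disjoint spanning trees, and let ρ > 0. There are vectors z_e, for e ∈ H, with Σ z_e z_eᵀ = I and ‖z_e‖² ≤ (1 + ρ)/q, having the following property. If F ⊆ H and Σ_{e∈F} z_e z_eᵀ ⪰ cI with c > 0, then F is ⌊cq/(1 + ρ)⌋-packed.

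## 3. Proof of Theorem 1, assuming Theorem 3

**Lemma 5.** Let G be r-packed with r sufficiently large, and let p₁, p₂ ≥ 0 have sum 1. For some ε = O(r^(−1/16)), there are disjoint H₁, H₂ ⊆ G such that Hᵢ contains at least (pᵢ − ε)r edge-disjoint spanning trees and

|d_{Hᵢ}(S) − pᵢ d_{H₁∪H₂}(S)| ≤ ε d_G(S) for every cut S.

*Proof.* Take X from (T4), and let H be the union of the q = ⌊(1 − r^(−1/16))r⌋ trees given there. Take z_e from (T5) with ρ = r^(−1/16). For e ∈ H, form the stacked vector

v_e = (X^(−1/2)b_e, z_e)/√2.

Then ‖v_e‖² = O(r^(−1/2)). Also Σ v_e v_eᵀ ⪯ I, because (a + b)² ≤ 2a² + 2b².

Apply (T3) with 0/1 variables of mean p₁. Let H₁ consist of the edges with outcome 1, and let H₂ = H∖H₁. The two diagonal blocks give, for some ζ = O(r^(−1/4)),

−ζX ⪯ Σ_{Hᵢ} b_e b_eᵀ − pᵢ Σ_H b_e b_eᵀ ⪯ ζX,  and  Σ_{Hᵢ} z_e z_eᵀ ⪰ (pᵢ − ζ)I.

Evaluating the first relation at 1_S gives the cut estimate. The second relation and (T5) give the trees. ∎

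Lemma 5 leaves some edges unassigned, and these may make up most of a cut. We assign them by Theorem 3. To meet its hypothesis, the two parts first exchange small samples.

*Proof of Theorem 1.* We may assume that k is large. Put η = k^(−1/221) and r = ⌊k/2⌋. If some pᵢ < η, give all edges to the other part. So assume p₁, p₂ ≥ η. Each application of Lemma 5 below has packing parameter at least ηr/2, so we may use ε = η² throughout.

By (T1) and Lemma 5 we obtain H₁, H₂ ⊆ G, where Hᵢ is rᵢ-packed with rᵢ = ⌈(pᵢ − ε)r⌉. Put L = G∖(H₁ ∪ H₂).

Apply Lemma 5 to Hᵢ with proportions η and 1 − η, and call the first resulting set Rᵢ. Then Rᵢ is ρᵢ-packed, where

ρᵢ = ⌈(η − ε)rᵢ⌉ ≥ η²k/12,

and every cut satisfies

d_{Rᵢ}(S) ≤ (η + ε) d_{Hᵢ}(S).  (1)

Let κ = η³/12. For {i,j} = {1,2}, regard edge sets as multiplicity functions and define

wᵢ = Rᵢ/ρᵢ + κRⱼ/ρⱼ.

Both functions are tree-dominant, and each is at most 1/κ times the other. Apply Theorem 3 with x identically p₁. It gives a partition L = L₁ ∪ L₂ such that

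d_{Lᵢ}(S) ≥ pᵢ d_L(S) − O(η⁻²²⁰)

for every cut that is light for either function. Set

Gᵢ = (Hᵢ∖Rᵢ) ∪ Rⱼ ∪ Lᵢ.

Fix i and a cut S. One of the following three cases holds.

*Case 1: S is wᵢ-light.* By (1) and Lemma 5,

d_{Hᵢ∖Rᵢ}(S) ≥ pᵢ d_{H₁∪H₂}(S) − 3η d_G(S).

Adding Lᵢ gives d_{Gᵢ}(S) ≥ (pᵢ − 3η)d_G(S) − O(η⁻²²⁰). Hence d_{Gᵢ}(S) ≥ (pᵢ − 3η)k − O(η⁻²²⁰), this being trivial when pᵢ < 3η.

*Case 2: κ d_{Rⱼ}(S)/ρⱼ > η.* Then d_{Gᵢ}(S) ≥ d_{Rⱼ}(S) > ηρⱼ/κ ≥ k.

*Case 3: d_{Rᵢ}(S) > (2 − 2η)ρᵢ.* By (1),

d_{Hᵢ}(S) ≥ (2 − 2η)rᵢ(η − ε)/(η + ε) ≥ (1 − 3η)·2rᵢ.

Using (1) again gives d_{Gᵢ}(S) ≥ (1 − 5η)·2rᵢ ≥ (pᵢ − 6η)k − 1.

Since ηk = η⁻²²⁰ = k^θ, the theorem follows. ∎

*Proof of Corollary 2.* After enlarging C, Theorem 1 holds for real k ≥ 1.

(1) Put u = C₁(a + b)^θ, k = a + b + 2u and p₁ = (a + u)/k. For a large constant C₁ we have u ≥ Ck^θ, as required.

(2) Split recursively. A graph intended for n ≥ 2 parts is split in proportions ⌊n/2⌋ : ⌈n/2⌉. If its guaranteed connectivity per intended part is z, where 1 ≤ z ≤ k/m, this quantity drops by at most 3Cz^θ n^(θ−1). Along each branch of the recursion, n is multiplied by at most 2/3 at every step. The total loss is therefore O((k/m)^θ). If z is ever below 1, the claim is trivial after enlarging the constant.

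(3) Apply (2) with m = ⌈√k⌉ and list the parts consecutively. Each has connectivity at least λ = k/m − O(k^(θ/2)). Take the first ⌈a/λ⌉ parts as the prefix. The remaining parts have connectivity at least mλ − a − λ = k − a − O(k^((1+θ)/2)). ∎

## 4. The structure of light cuts

Fix w₁, w₂, M and η as in Theorem 3. Let 𝒞 be the family of cuts that are light for at least one of the two functions. Every S ∈ 𝒞 has w₁(S), w₂(S) ≤ 2M.

For a tree-dominant w, the weight between different classes of a partition of V into m nonempty classes is at least m − 1. We use this repeatedly.

A *layout* is a finite tree 𝒯 together with a map φ from V to its vertices. We call the vertices of 𝒯 *nodes* and its edges *links*. Nodes may be empty. Each link defines a bipartition of V, whose weight is the *load* of the link. A set *splits a subtree* if it splits the set of vertices mapped into that subtree.

**Lemma 6.** In any list of m cuts that are light for a tree-dominant w, at least ηm are fundamental cuts of a single spanning tree.

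*Proof.* The random tree crosses each listed cut at least once, and at most 2 − η times in expectation. So it crosses that cut exactly once with probability at least η. Now average. ∎

Fundamental cuts of one tree do not cross. Contracting the other edges of that tree gives a layout whose links are exactly the chosen cuts.

**Lemma 7.** Let w be tree-dominant, and consider a layout whose w-loads are all at most 2 − η. A set S splits at most w(S)/η pairwise node-disjoint subtrees.

*Proof.* Suppose it splits m ≥ 1 such subtrees. Delete m − 1 links so that each component contains one of them. Refining the resulting partition of V by S gives 2m nonempty classes. Every pair of vertices from different classes crosses S or a deleted link. Hence

2m − 1 ≤ w(S) + (2 − η)(m − 1),

which gives ηm ≤ w(S). ∎

A *labelling for S* assigns 0 or 1 to each node so that φ(v) has label 1 exactly when v ∈ S. Its *boundary* is the set of links whose ends have different labels. Define

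s = 2M/η,  K = M(2M + 2s),  t = 2s(2/η + 1).

**Lemma 8.** There is a layout 𝒯 in which all w₁-loads and w₂-loads are at most K, and every S ∈ 𝒞 has a labelling with at most t boundary links.

*Proof.* For i = 1, 2, take a Gomory–Hu tree of wᵢ and contract its edges of value greater than 2 − η. This gives a layout (𝒯ᵢ, φᵢ) with nonempty nodes and wᵢ-loads at most 2 − η. No wᵢ-light cut splits a node of 𝒯ᵢ.

Suppose a wᵢ-light cut S has m boundary links in 𝒯ᵢ. Deleting them gives m + 1 nonempty classes. A pair of vertices from different classes crosses at least one deleted link, and at least two unless it crosses S. Summing loads gives (2 − η)m ≥ 2m − wᵢ(S), so

m ≤ 2/η.  (2)

*Construction.* Choose a vertex v_x in each node x of 𝒯₁. For each such x, take a copy {x} × 𝒯₂ of 𝒯₂. For every link xx′ of 𝒯₁, add a *connecting link* from (x, φ₂(v_{x′})) to (x′, φ₂(v_x)). The result is a tree 𝒯. Put φ(v) = (φ₁(v), φ₂(v)).

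*Loads.* A connecting link defines the same cut as in 𝒯₁. Consider instead the copy at x of a link of 𝒯₂ with side Y. Its corresponding side Y′ consists of the vertices of Y in x, together with those entire components of 𝒯₁ − x whose node x′ adjacent to x has v_{x′} ∈ Y.

Thus Y′ agrees with Y outside the components split by Y. By Lemma 7 there are at most s such components. Each has w₁-boundary weight at most 2, and none is split by Y′. Therefore w₁(Y′) ≤ 2M + 2s, and both loads are at most K.

*Labellings.* If S is w₁-light, give the whole copy at x the label of x. By (2), there are at most t boundary links.

Now let S be w₂-light, with labelling σ₂ of 𝒯₂. Choose a maximal family of node-disjoint subtrees of 𝒯₁, each having at most two nodes and each split by S. Let Z be the set of their nodes. By Lemma 7, |Z| ≤ 2s. For x ∈ Z, label the copy at x by σ₂. A node x ∉ Z is not split, and we give its whole copy the label of its vertices.

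Consider the connecting link for xx′.

- If x, x′ ∉ Z, its ends have equal labels by maximality.
- If x ∈ Z and x′ ∉ Z, both ends have the label of v_{x′}.

So at most |Z| connecting links are in the boundary. By (2), each copy at a node of Z contributes at most 2/η further links. The total is at most t. ∎

Fix this layout. Give the links generic costs close to 1, so that distinct sets of links have distinct costs and smaller sets are cheaper. For S ∈ 𝒞, let σ_S be the labelling with the cheapest boundary, and call that boundary ∂S. Then |∂S| ≤ t and ∂S = ∂(V∖S).

For links g and h, let [g,h] be the smallest path containing both. Let Γ be the simple graph on the links in which distinct g and h are adjacent if some ∂S contains both. Let Γ_e consist of the edges gh of Γ with e ∈ [g,h]. Two links are *partners* if they are consecutive on [g,h] for some edge gh of Γ.

For a link e at a node v, its *branch* is e together with the component of 𝒯 − e not containing v. Minimality of σ_S gives:

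(∗) If the side S is chosen so that σ_S(v) = 0, then a branch at v contains a link of ∂S exactly when it contains a vertex of S.

**Lemma 9.** Put τ = 1 + 4t(4K/η² + 1) and Δ = 4tK/η². For every link e:

(a) Γ_e has a vertex cover of size at most τ;

(b) e has at most Δ partners.

*Proof.* (a) Let X and Y be the sides of e. The *X-trace* of S is the unordered pair {X ∩ S, X∖S}, and likewise for Y. Choose a maximal list of m cuts of 𝒞 that split both X and Y, have pairwise distinct X-traces, and have pairwise distinct Y-traces.

By Lemma 6, at least ηm/2 of these cuts are light for the same wᵢ and form the links of a layout 𝒯′. The set X splits every leaf of 𝒯′. It also splits every node of degree two, since otherwise the two adjacent cuts would share a trace. By Lemma 7, at most K/η nodes have degree at most two. Hence 𝒯′ has at most 2K/η nodes, and m ≤ 4K/η².

List the m chosen X-traces together with the trivial one, and do the same for Y. By maximality, every S ∈ 𝒞 has a listed trace on at least one side.

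By minimality of σ_S, the part of ∂S in the X-component of 𝒯 − e is determined by S ∩ X and the label of the end of e in that component. Each listed trace therefore accounts for at most two sets of at most t links. These links, together with e, cover Γ_e, because an edge of Γ_e either contains e or has one link in each component.

(b) Fix an end v of e, and let e₁, …, e_n be the partners of e at v. For each j, choose S_j ∈ 𝒞 with boundary links in the branches of both e and e_j,. Choose its side so that σ_{S_j}(v) = 0. By (∗), S_j lies in at most t branches and meets both of these two.

By Lemma 6, for at least ηn/2 indices j the cuts S_j are pairwise noncrossing and light for the same wᵢ. If two of these sets have union V, then at most 2t branches contain vertices, so n ≤ 2t.

Otherwise these sets form a laminar family. Its maximal members are disjoint, and each is split by the vertex set of the branch of e. Make them the leaves of a star layout. By Lemma 7 there are at most K/η of them. Each meets at most t branches, so ηn/2 ≤ tK/η. Summing over the two ends of e proves (b). ∎

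**Lemma 10.** Put Q = 1 + (Δ + 1)(1 + τ + τ²). There are sets A(e) of links, with e ∈ A(e) and |A(e)| < Q, such that:

(i) if g ∈ A(e) and f ∈ [g,e], then g ∈ A(f);

(ii) if S ∈ 𝒞 and g, h ∈ ∂S, then g, h ∈ A(e) for some e ∈ [g,h].

*Proof.* Let deg_e denote degree in Γ_e. Let A₀(e) consist of e and all links g having a Γ_e-neighbour h with deg_e(g) ≥ deg_e(h).

Fix a vertex cover of size at most τ. If such a g is outside the cover, then h is in the cover and deg_e(h) ≤ deg_e(g) ≤ τ. Thus |A₀(e)| ≤ 1 + τ + τ².

Moving e towards g along [g,h] cannot decrease deg_e(g) and cannot increase deg_e(h). So A₀ satisfies (i).

Let A(e) be the union of A₀(e′) over e′ = e and the partners e′ of e. If e′ shares a node with e, then [g,e] ⊆ [g,e′] ∪ {e}. Hence A also satisfies (i).

For (ii), assume g ≠ h. Every link e of [g,h] has g or h in A₀(e). Walking from g to h, let e′ be the last link with g ∈ A₀(e′). If e′ = h, take e = h. Otherwise take the next link e. It has h ∈ A₀(e) and is a partner of e′. ∎

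## 5. Rounding

A *region* is a pair (e,α), where α is a component of 𝒯 − A(e). Each link has at most Q regions, and each region lies on one side of its link.

Let (e,α) be a region, and let f be either e or a link on the side of e opposite to α. By Lemma 10(i), α is contained in a single component α′ of 𝒯 − A(f). We say that (f,α′) *extends* (e,α). Extension is transitive, and it passes through a unique region at every link of [e,f].

An edge uv of L is routed along the path of 𝒯 from φ(u) to φ(v). For regions (e,α) and (e,β) on opposite sides of e, the *cell* (e,α,β) consists of the edges of L with one end mapped to α and the other to β. Cells are indexed by these triples, and different cells may contain the same edges.

**Lemma 11.** Put D = 8Q³. For every x ∈ [0,1]^L there is y ∈ {0,1}^L with |y(c) − x(c)| ≤ D + 1 for every cell c.

*Proof.* Start with y = x and the constraints

0 ≤ y ≤ 1,  ⌊x(c)⌋ ≤ y(c) ≤ ⌈x(c)⌉ for all cells c.

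Repeat the following steps. Move to a vertex of the current polytope. Permanently fix all integral coordinates. Discard the constraint of every cell with at most D fractional edges.

A discarded cell ends with error at most D + 1. It therefore suffices to show that some constraint is discarded whenever the vertex y is not integral.

Suppose not, and let U ≠ ∅ be the set of fractional edges. From now on, restrict all cells to U. Since y is a vertex, there are |U| cells with linearly independent indicator vectors, each having integral y-value and more than D edges. Call them *basic*. We show that there are fewer than |U| basic cells.

*Step 1: live regions and sources.* Call a region (e,α):

- *full* if more than D edges of U cross e and have an end in α;
- *live* if it extends a full region;
- a *source* if it is live and extends no other live region.

Every source is full. A cell is *live* if both its regions are live. Basic cells are live, so the number n of sources is positive.

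Let u be an end of an edge of U. Walk along the route of this edge starting from φ(u). At each link, the region containing φ(u) extends the previous such region. So once these regions become live, they stay live. Call the first live one, if it exists, the *entry region* of this edge-end.

A source is the entry region of more than D edge-ends. Hence fewer than 2|U| − Dn edge-ends have an entry region that is not a source.

*Step 2: strands.* Call a link *live* if it has a live region on each side. By extension, every link between two live links is live. So the live links form a subtree 𝒯\*.

Let (f,α) be a live region at a live link, and let v be the end of f on the side of α. If (f,α) is not a source, it extends a live region at another link g incident with v. The link g is live, because a live region on the other side of f also extends to g. In particular, every leaf of 𝒯\* supplies a source.

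At a node v of degree two in 𝒯\*, with links e and f, extension maps the live regions of e on the side away from v to live regions of f on the side of v. There is a corresponding map from f to e. By the previous paragraph, any live region in the target of either map that is not in its image is a source.

A source is associated in this way with only one node. So at most n nodes are leaves or have a nonsurjective map. Fewer than n nodes have degree at least three. Together, these nodes divide 𝒯\* into at most 2n paths.

Along one of these paths, in either direction, the number of live regions behind the current link never increases. It decreases at every noninjective map. Subdividing also at those nodes, we obtain at most 4Qn paths with both maps bijective at every interior node.

On each such path, the bijections arrange the live cells into at most Q² sequences, each with one cell per link. Call these sequences *strands*. Every live cell belongs to exactly one strand, and there are at most 4Q³n strands.

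*Step 3: charging.* Let c = (e,α,β) and c′ = (f,α′,β′) be consecutive cells of a strand. Here (f,α′) extends (e,α), and (e,β) extends (f,β′). Let a be an edge in c∖c′. We claim that (e,β) is the entry region of the end of a in β.

If it is not, the route of a continues past the common node of e and f, and its next cell is live. The next link is then live, so it is f. Injectivity of the map from f to e forces that next cell to be c′, a contradiction.

Charge this change of membership to that edge-end. Its entry region is not a source, because it extends (f,β′). Treat edges in c′∖c symmetrically. An edge-end is charged at most once, since its entry region determines the link and the direction of the change.

Two successive basic cells on a strand differ in at least two edges. Indeed, they differ by linear independence, and a difference of exactly one edge would make the y-value of that edge integral. So at least two charges occur between them. The number of basic cells is therefore less than

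4Q³n + (2|U| − Dn)/2 = |U|,

a contradiction. ∎

*Proof of Theorem 3.* Take y from Lemma 11, and fix S ∈ 𝒞. For g, h ∈ ∂S, let P(g,h) be the set of edges of L whose routes contain both g and h.

Choose e ∈ [g,h] as in Lemma 10(ii). Every such route contains e. Whether a route contains g and h depends only on the components of 𝒯 − A(e) containing its ends. So P(g,h) is a disjoint union of at most Q² cells.

An edge lies in δ_L(S) exactly when its route contains an odd number m of links of ∂S. Number these links along the route. The sum of (−1)^(i−j) over 1 ≤ i, j ≤ m is 1 for odd m and 0 for even m. Hence

1_{δ_L(S)} = Σ_{g,h∈∂S} (−1)^(|[g,h]∩∂S| − 1) · 1_{P(g,h)},

where the sum is over ordered pairs. The error on δ_L(S) is therefore at most t²Q²(D + 1) = O(t²Q⁵).

Finally, t = O(Mη⁻²) and K = O(M²η⁻¹). Thus τ and Δ are O(M³η⁻⁵), and Q = O(M⁹η⁻¹⁵). The error is O(M⁴⁷η⁻⁷⁹). ∎

This completes the proofs of Theorem 1 and Corollary 2.

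## 6. Proof of Theorem 4

We use the following case of a theorem of Dvořák and Král' [3].

**(T6)** For all R, d and ω there is N with the following property. Let J be a simple graph of clique number at most ω whose vertices are mapped to the nodes of a tree. Suppose that:

1. for each link, the adjacency matrix between its two sides has rank at most R over GF(2);
2. for each node v, the graph J_v is d-colourable, where J_v is obtained from J by deleting the edges whose ends map to the same component of the tree minus v.

Then J is N-colourable.

We may assume η ≤ 1/2. Let G be r-packed, and apply Section 4 with w₁ = w₂ = G/r and M = 1. Then 𝒞 is the family of cuts in Theorem 4. Below, *bounded* means bounded in terms of η alone.

Let J be the graph on 𝒞 in which crossing cuts are adjacent. Independent sets of J are laminar families, so it suffices to bound its chromatic number. By Lemma 6, its clique number is at most 1/η.

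*The map to 𝒯.* Fix S ∈ 𝒞. For each g ∈ ∂S, the links e with g ∈ A(e) form a subtree containing g, by Lemma 10(i). These subtrees meet pairwise by Lemma 10(ii), and each meets the smallest subtree containing ∂S. By the Helly property, all these subtrees share a node. Call it the *home* of S, and map S to it.

If g ∈ ∂S lies on the side of a link e away from the home of S, then g ∈ A(e). Therefore:

(†) On the side of any link e away from its home, S is a union of the vertex sets of regions of e.

*Condition 1.* Fix a link e with sides X and Y, and choose a side of each cut. For a cut S with home on the X-side, record S ∩ Y. For every union Z of regions of e on the X-side, also record which of the four sets

X ∩ S ∩ Z,  (X ∩ S)∖Z,  Z∖S,  X∖(S ∪ Z)

are empty. By (†), the number of possible records is bounded. Again by (†), two cuts with the same record cross the same cuts with home on the Y-side. The matrix thus has boundedly many distinct rows, and hence bounded rank.

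*Condition 2.* Fix a node v, and choose the side of each cut so that σ_S(v) = 0. Let B(S) be the nonempty set of links at v whose branches meet S. By (∗), the links of B(S) are pairwise partners. Crossing cuts intersect, so their sets B(S) intersect.

Group the cuts as follows, giving each group a link at v.

- For each link e at v, the cuts whose home lies beyond e form one group, which is given e. Each such cut has e ∈ B(S), because its home lies in the smallest subtree containing ∂S.
- Each cut with home v forms its own group, which is given any link of B(S).

Every group is independent in J_v. A cut with home v that is given e lies in the branches of e and its partners. By (†), there are at most 2^(Q(Δ+1)) such cuts. So each link is given to boundedly many groups.

If two groups contain crossing cuts, their links are at distance at most two in the partner graph. That graph has maximum degree at most Δ. Each group is therefore adjacent to boundedly many groups, and J_v has bounded chromatic number.

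Now (T6) proves Theorem 4. ∎
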